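\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\def\E{\mathbb{E}}
\def\gv{\boldsymbol{g}}
\def\hv{\boldsymbol{h}}
\def\xv{\boldsymbol{x}}
\def\Sf{\mathsf{S}}

\begin{document}
\title{The Exact Memory--Feedback Tradeoff of the MISO BC\\ with Small Uncoded Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user cache-aided MISO BC with delayed CSIT and with current CSIT of quality $\alpha$, whose optimal delivery time was known within a factor of 4. Under uncoded placement and arbitrary delivery, we determine this time exactly whenever the scheme we describe stores each bit in at most $K/(2\log K)$ caches, and for all parameters when $K\le5$. If the caches together are no larger than the library, this covers every $\alpha$ outside a window whose width vanishes as $K$ grows. Without delayed CSIT, where the known gap was 12, we determine the tradeoff for all $K$, all cache sizes and all $\alpha$, and we allow each file to be coded into the caches by arbitrary nonlinear maps. A special case is that the Maddah-Ali--Niesen scheme is exactly optimal among such placements whenever there are at least as many files as users.
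\end{abstract}

\section{Introduction}

Receiver caches and channel feedback both remove interference, and a designer would like to know at what rate one can be exchanged for the other. Zhang and Elia posed this question for the multi-antenna broadcast channel with delayed and imperfect current channel state information at the transmitter (CSIT), and answered it within a factor of 4~\cite{ZEsmall,ZE17}. That factor is larger than the effect being measured. It leaves open whether zero-forcing (ZF), retrospective alignment and coded caching can help each other in some way that their schemes miss.

For the single-stream channel, the exact answer under uncoded placement comes from an acyclic argument~\cite{WTP,YMA18}: list the users, and ask each to decode only the subfiles that no earlier user has cached. This argument is loose under imperfect CSIT. It lets a user spend its entire ZF stream on the few subfiles that remain at its place in the list, and lets it do so in every list at once.

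We give two converse arguments that remove this multiple counting. They show, in the ranges stated below, that the ZF stream is best spent on content that nobody caches, and that all memory is best spent on the rest of the library.

\subsection{The cache-aided MISO BC with mixed CSIT}

A transmitter with $K$ antennas holds $N\ge K$ independent files $W_1,\dots,W_N$, each uniform on $f$ bits. It serves $K\geq 2$ single-antenna users. User $k$ fills a cache $Z_k$ of $Mf$ bits, and afterwards requests $W_{d_k}$. We write $\gamma=M/N$ and $\Gamma=K\gamma$.

The placement is \emph{uncoded} if each $Z_k$ is a subset of the bits of the library. It is \emph{file-wise} if $Z_k=(\phi_{k,1}(W_1),\dots,\phi_{k,N}(W_N))$ for arbitrary functions $\phi_{k,n}$. File-wise placement includes uncoded placement and the caching of erasure-coded files. The delivery is never restricted.

\paragraph{Channel model}
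In channel use $t=1,\dots,L$, user $k$ receives
\begin{align}
y_k(t)&=\hv_k(t)^T\xv(t)+z_k(t),&
\hv_k(t)&=\hat\hv_k(t)+P^{-\alpha/2}\gv_k(t),
\end{align}
where $\E\|\xv(t)\|^2\le P$ and $z_k(t)$ is unit-power AWGN. Here $\hat\hv_k(t)$ is the current estimate and $\alpha\in[0,1)$ is its quality. (For $\alpha=1$ the optimal time is $1-\gamma$~\cite{ZE17}.)

\paragraph{Feedback model}
With \emph{mixed CSIT}~\cite{YKGY}, $\xv(t)$ is a function of the library, the requests, the estimates up to time $t$, and the true channels up to time $t-1$. With \emph{current CSIT only}, it is a function of the library, the requests and the estimates.

\subsection{Measures of performance, notation and assumptions}

\subsubsection{Measure of performance}
A delivery time $T$ is achievable if there is a sequence of codes with $P\to\infty$ and $L\log_2P/f\to T$ whose error probability tends to zero for every request vector. We write $T^*_{\rm u}(\gamma,\alpha)$ for the infimum of achievable times with mixed CSIT and uncoded placement. We write $T^*_{\rm fw}(\gamma,\alpha)$ for the infimum with current CSIT only and file-wise placement.

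\subsubsection{Notation}
Let $[K]=\{1,\dots,K\}$, $H_n=\sum_{i=1}^n1/i$ and $H_0=0$. The logarithm $\log$ is natural, and entropies are in bits. For a sequence $Y(1),\dots,Y(L)$, we write $Y^t$ for its first $t$ terms and $Y$ for all of it. A set $A$ used as a subscript collects the variables of the users in $A$.

\subsubsection{Main assumptions}
Let $\Sf$ denote all estimates and all estimation errors. It is known to the receivers, and $\Sf$, the library and the noise are mutually independent. The estimates have bounded second moments. The vectors $\gv_1(t),\dots,\gv_K(t)$ are i.i.d.\ $\mathcal{CN}(0,I)$, independent of the earlier errors and of the estimates up to time $t$. With current CSIT only, they are independent of all estimates. For achievability we also keep the usual full-rank assumptions of~\cite{QMAT,ZE17}. The converses do not need them.

\subsection{Prior work}

Coded caching is due to Maddah-Ali and Niesen~\cite{MN14}. For $N\geq K$ their scheme is optimal under uncoded placement~\cite{WTP,YMA18}, and it is within a factor of $2.00884$ of optimal in general~\cite{YMA19}.

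Without caches, the delayed-CSIT channel was solved in~\cite{MAT}. The optimal sum degrees of freedom with mixed CSIT follow from the outer bound of~\cite{KYG} and the Q-MAT scheme of~\cite{QMAT}.

With caches, the closest works are~\cite{ZEsmall} for $\Gamma\le1$ and~\cite{ZE17} for $\Gamma\ge1$. Their factor of 4 holds against all placements. For current CSIT only, the scheme of~\cite{ZEE} was generalized and shown to be within a factor of 12 of optimal in~\cite{PJC}. An exact result under uncoded placement is known for the different model in which each user's CSIT is either perfect or absent~\cite{BE}.

Our proofs borrow several ideas. The chain of users with weights $1/i$ is that of~\cite{MAT,KYG}, and averaging over orders and requests is from~\cite{WTP,YMA18}. Lemma~\ref{lem:proj} counts collisions as in the aligned-images method~\cite{DJ}, and the quantity $\pi$ in it is an analogue of the dimension profiles of~\cite{FH}. Lemma~\ref{lem:slide} was suggested by the ordered repair bound of Duursma~\cite{Duursma} and by its recent iteration for nonlinear regenerating codes by Tian~\cite{Tian}. To our knowledge, the thinned output of Lemma~\ref{lem:thin} and the shifting of requests in Lemma~\ref{lem:slide} are new.

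\section{Main results}

Both tradeoffs are piecewise linear in $\Gamma$. Given a decreasing sequence $\lambda_0>\dots>\lambda_K=0$, their corner points are
\begin{align}\label{eq:corners}
\Gamma_\eta=\frac{\eta(1-\alpha)}{1-\alpha+\alpha\lambda_\eta},\qquad
\tau_\eta=\frac{\lambda_\eta}{1-\alpha+\alpha\lambda_\eta},\qquad \eta=0,\dots,K.
\end{align}
Note that $0=\Gamma_0<\dots<\Gamma_K=K$. For mixed CSIT we take $\lambda_\eta=H_K-H_\eta$, and we put
\[
c_r=1+H_K-H_r,\qquad r\in[K].
\]

\begin{theorem}\label{thm:mixed}
In the $(K,M,N,\alpha)$ cache-aided MISO BC with mixed CSIT, let $r\in[K]$ satisfy $\Gamma_{r-1}\le\Gamma\le\Gamma_r$. Then
\begin{align}\label{eq:T}
T=\frac{c_r-\Gamma/r}{1-\alpha+\alpha c_r}
\end{align}
is achievable with uncoded placement. Moreover $T^*_{\rm u}(\gamma,\alpha)=T$ whenever
\begin{align}\label{eq:cond}
\frac Kr\ \ge\ c_r+H_{K-r+1}-2+\frac1{K-r+1}.
\end{align}
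Condition~\eqref{eq:cond} holds for all $r\le K/(2\log K)$, for $r\in\{K-1,K\}$, and for every $r$ if $K\le5$.
\end{theorem}
\begin{proof}
The scheme is in Section~\ref{sec:scheme} and the converse is in Section~\ref{sec:converse}. The last sentence is checked in Appendix~\ref{app:cond}.
\end{proof}

Solving $\Gamma\le\Gamma_\eta$ for $\alpha$ gives $\alpha\le\alpha_{b,\eta}$, where
\[
\alpha_{b,\eta}=\frac{\eta-\Gamma}{\eta+\Gamma(H_K-H_\eta-1)}
\]
are the break points of~\cite{ZEsmall}. For small caches we therefore have the following.

\begin{corollary}\label{cor:small}
Let $\Gamma\le1$ and $\eta^*=\lfloor K/(2\log K)\rfloor$. Then $T^*_{\rm u}(\gamma,\alpha)$ is given by~\eqref{eq:T} for all $\alpha\le\alpha_{b,\eta^*}$, and
\[
1-\alpha_{b,\eta^*}=O\!\left(\frac{\Gamma\log K\,\log\log K}{K}\right).
\]
\end{corollary}

Under~\eqref{eq:cond}, the scheme of~\cite{ZEsmall} is thus optimal among uncoded placements for $\alpha\le\alpha_{b,1}$ and at its break points. Between later break points it can be improved. The theorem also gives the exchange rate between the two resources. On segment $r<K$, at constant optimal time $T$, we have $d\alpha/d\Gamma=-1/\big(r(H_K-H_r)T\big)$.

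\begin{example}
For $K=100$, condition~\eqref{eq:cond} holds for all $r\le17$. This covers every $\Gamma\le1$ and every $\alpha\le0.9$. At $\Gamma=1/2$ and $\alpha=0.4$ the optimum is $1.793$, while the scheme of~\cite{ZEsmall} takes $1.836$.

For $K=3$, $\Gamma=1$ and $\alpha=1/4$, the optimum is $10/13\approx0.769$ and that scheme takes $40/51\approx0.784$. The acyclic argument, applied to the placement that stores each bit in exactly one cache, gives only $20/27\approx0.741$.
\end{example}

Without delayed CSIT we need no condition on the parameters, and the caches may be coded.

\begin{theorem}\label{thm:current}
In the $(K,M,N,\alpha)$ cache-aided MISO BC with current CSIT only,
\begin{align}\label{eq:Tfw}
T^*_{\rm fw}(\gamma,\alpha)=\max_{r\in[K]}\frac{A_r-B_r\Gamma}{1-\alpha+\alpha A_r},
\qquad A_r=\frac{2K-r+1}{r+1},\quad B_r=\frac{K+1}{r(r+1)} .
\end{align}
This is the linear interpolation of the points~\eqref{eq:corners} with $\lambda_\eta=(K-\eta)/(\eta+1)$, and uncoded placement achieves it.
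\end{theorem}
\begin{proof}
See Sections~\ref{sec:scheme} and~\ref{sec:current}.
\end{proof}

\begin{corollary}\label{cor:link}
In the shared-link network of~\cite{MN14} with $N\ge K$, the optimal load under file-wise placement is the linear interpolation of the points $\big(\Gamma,\frac{K-\Gamma}{\Gamma+1}\big)$, $\Gamma=0,\dots,K$. Hence no linear or nonlinear coding within files improves on the Maddah-Ali--Niesen scheme.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:slide} with $p\to0$, as given by Fano's inequality.
\end{proof}

\paragraph{What is not settled}
We do not prove that~\eqref{eq:T} is optimal on the segments where~\eqref{eq:cond} fails. Theorem~\ref{thm:mixed} does not cover coded placement, and Theorem~\ref{thm:current} does not cover coding across files.

\section{Cache-aided delivery\label{sec:scheme}}

We use two known delivery results. Each concerns a transmission of duration $\tau$ and a fixed $\eta\in\{0,\dots,K-1\}$. The transmission carries $\alpha\tau f$ private bits to every user and, at the same time, a common message of
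\begin{align}\label{eq:common}
\frac{(1-\alpha)\tau f}{\binom K\eta\lambda_\eta}\ \text{ bits}
\end{align}
to every set of $\eta+1$ users, up to $o(f)$ terms.
\begin{itemize}
\item With mixed CSIT this is possible for $\lambda_\eta=H_K-H_\eta$. It is Q-MAT~\cite{QMAT} started at phase $\eta+1$, which is the delivery scheme behind~\cite[Theorem~2]{ZE17}.
\item With current CSIT only it is possible for $\lambda_\eta=(K-\eta)/(\eta+1)$, by superposing one common stream on $K$ ZF streams~\cite{ZEE,PJC}.
\end{itemize}

\subsection{Placement phase}
Leave a fraction $\alpha\tau_\eta$ of each file uncached. Split the rest into $\binom K\eta$ equal subfiles, one for each set of $\eta$ users, and store each subfile at the users in its set. The cumulative cache size is $\eta(1-\alpha\tau_\eta)=\Gamma_\eta$.

\subsection{Delivery phase}
Send the uncached parts as private bits, and the XORs of~\cite{MN14} as common messages. Since $(1-\alpha\tau_\eta)\lambda_\eta=(1-\alpha)\tau_\eta$, each XOR has the size~\eqref{eq:common} with $\tau=\tau_\eta$. So the points~\eqref{eq:corners} are achievable, the last one trivially. Memory sharing gives the segments between them.

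If $A-B\eta=\lambda_\eta$, then substitution shows that $(\Gamma_\eta,\tau_\eta)$ lies on the line $(1-\alpha+\alpha A)T+B\Gamma=A$. For $\eta\in\{r-1,r\}$ this applies with $(A,B)=(c_r,1/r)$ in the mixed case, and with $(A,B)=(A_r,B_r)$ in the other. Hence segment $r$ achieves~\eqref{eq:T}, respectively the $r$-th term of~\eqref{eq:Tfw}.

\section{Converse for mixed CSIT\label{sec:converse}}

We bound each user's share of the channel in two ways. The first is the acyclic bound, which overcounts the ZF stream. The second counts that stream once, but has an error term $\xi$. The same $\xi$ tightens the next step along the chain of users, and a suitable mixture of the two bounds cancels it.

\subsection{Signal levels and information densities}

Fix a sequence of codes achieving $T$, and fix a request vector. \emph{All entropies and conditional probabilities are conditioned on $\Sf$.} Put
\[
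a=\Big\lfloor\frac\alpha2\log_2P\Big\rfloor,\qquad J=\Big\lceil\frac12\log_2(P\log_2P)\Big\rceil+1 .
\]
Then $2aL=\alpha Tf+o(f)$, $2(J-a)L=(1-\alpha)Tf+o(f)$ and $L\log\log P=o(f)$.

For a complex scalar or vector $v$, let $[v]_j$ be $2^{-j}v$ with each real coordinate rounded down to an integer. We call $j$ a \emph{level}. All levels lie in $\{0,\dots,J+a\}$.

From now on, replace $\xv(t)$ by zero whenever $\|\xv(t)\|>2^{J-1}$, and let $Y_k(t)=[\hv_k(t)^T\xv(t)]_0$. Appendix~\ref{app:disc} shows that decodability survives this discretization:
\begin{align}\label{eq:fano}
H(W_{d_k}\mid Y_k,Z_k)=o(f).
\end{align}

For discrete functions $U,V$ of the library and $\Sf$, let $\imath(U|V)$ be $-\log_2\Pr\{U=u\mid V=v\}$, evaluated at the realized values. It is nonnegative, it obeys the chain rule, and its mean is $H(U|V)$. For random variables $F,G$ we write $F\lesssim G$ if $\E(F-G)^+=O(\log\log P)$, uniformly in $t$. We use two rules.
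\begin{enumerate}
\item[(R1)] $\imath(U|V,V')\lesssim\imath(U|V)$.
\item[(R2)] If $U$ takes at most $\Lambda$ values given $(V,\Sf)$, then $\imath(U|V)\lesssim\log_2\Lambda$.
\end{enumerate}
In both cases the left side minus the right side, call it $e$, satisfies $\E\,2^e\le1$, as one sees by summing over the values of $U$. For $q$ such differences, Jensen's inequality gives $\E\max_l e_l^+\le\log_2(1+q)$. There are only $O(\log^2P)$ pairs of levels. So instances of the rules that are indexed by levels hold simultaneously, and \emph{may be evaluated at random levels}. Evaluating at a random level does not mean conditioning on it.

\subsection{One channel use}

Fix $k$ and $t$, and write $\xv=\xv(t)$ and $Y=Y_k(t)$. For a discrete function $C$ of the library and $\Sf$, define
\begin{align}\label{eq:pi}
\pi_t(C)=\min_{a\le j\le J}\big\{\imath([\xv]_j\mid C)+2(j-a)\big\}.
\end{align}
This does not depend on $k$. It measures what a receiver whose channel consisted of estimation error alone would learn. By (R1), and by (R2) at $j=J$,
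\begin{align}\label{eq:pimono}
\pi_t(C,C')\lesssim\pi_t(C),\qquad 0\le\pi_t(C)\lesssim2(J-a).
\end{align}

Call $C$ \emph{blind} (to $\gv_k(t)$) if $C$, $\xv(t)$ and $\hat\hv_k(t)$ are functions of the library and of a part of $\Sf$ that is independent of $\gv_k(t)$.

\begin{lemma}\label{lem:proj}
For all levels $j,m$,
\begin{align}
\imath([Y]_m\mid[\xv]_j,C)&\lesssim2(j-m)^+,\label{eq:up1}\\
\imath(Y\mid C)&\lesssim\pi_t(C)+2a.\label{eq:up2}
\end{align}
If $C$ is blind, then also
\begin{align}\label{eq:low}
\pi_t(C)\lesssim\imath(Y\mid C).
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proj}.
\end{proof}

\begin{lemma}\label{lem:slot}
Suppose that $C'$ is blind and determines $C$. Then for all levels $m\ge a$,
\begin{align}\label{eq:slot}
\imath([Y]_m|C)+\min\big\{2(m-a),\ \imath(Y|[Y]_m,C')\big\}
\ \lesssim\ \pi_t(C)+\imath(Y|C')-\pi_t(C').
\end{align}
\end{lemma}
\begin{proof}
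Let $j$ attain the minimum in $\pi_t(C)$.

On the event $j\ge m$, \eqref{eq:up1} gives
\[
\imath([Y]_m|C)\lesssim\imath([\xv]_j|C)+2(j-m)=\pi_t(C)-2(m-a).
\]
Together with~\eqref{eq:low} for $C'$, this proves~\eqref{eq:slot}.

On the event $j<m$, we use~\eqref{eq:up1}, then (R1), then the chain rule:
\begin{align*}
\imath([\xv]_j|C)&\gtrsim\imath([Y]_m|C)+\imath([\xv]_j\mid[Y]_m,C)\\
&\gtrsim\imath([Y]_m|C)+\imath([\xv]_j\mid[Y]_m,C')\\
&\ge\imath([Y]_m|C)+\imath([\xv]_j|C')-\imath([Y]_m|C').
\end{align*}
Adding $2(j-a)$ gives $\pi_t(C)\gtrsim\imath([Y]_m|C)+\pi_t(C')-\imath([Y]_m|C')$. This proves~\eqref{eq:slot}, because $\imath(Y|[Y]_m,C')=\imath(Y|C')-\imath([Y]_m|C')$.
\end{proof}

\subsection{Thinning the output of a user}

Let $Q_k=(W_{d_k},Z_k)$. For $A\subseteq[K]$ and $k\notin A$, put
\[
C_t(A)=(Q_A,Y_A^t),\qquad C'_t(A,k)=(Q_A,Q_k,Y_A^t,Y_k^{t-1}).
\]
The variable $C'_t(A,k)$ is blind to $\gv_k(t)$, since it involves only the estimates up to time $t$, the earlier errors, and the current errors of other users. This is where the delay of the feedback is used. Define
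\begin{align*}
E(A)&=H(Y_A\mid Q_A),\\
D(A)&=\sum_t\E\,\pi_t(C_t(A)),\\
\xi(A,k)&=\sum_t\Big(H\big(Y_k(t)\mid C'_t(A,k)\big)-\E\,\pi_t\big(C'_t(A,k)\big)\Big).
\end{align*}
Informally, $\xi$ is the information about other users' data that is steered towards user $k$ by means of the current CSIT.

The next lemma discards the lowest levels of $Y_k$. The cut is chosen backwards in time, so that all but $a$ of the discarded levels hold interference that the retained signal does not resolve. The result does not depend on $A$, which is what lets us count the ZF stream once.

\begin{lemma}\label{lem:thin}
For each $k$ there is a function $\hat Y_k$ of $(Y_k,Q_k,\Sf)$ such that
\begin{align}\label{eq:thina}
H(W_{d_k}\mid\hat Y_k,Z_k)\le\alpha Tf+o(f)
\end{align}
and, for every $A$ not containing $k$,
\begin{align}\label{eq:thinb}
H(\hat Y_k\mid Y_A,Q_A)+H(Y_k\mid\hat Y_k,Y_A,Q_A,Q_k)\le D(A)+\xi(A,k)+o(f).
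\end{align}
\end{lemma}
\begin{proof}
We omit the index $k$ from $Y_k$ and $\hat Y_k$.

\emph{Construction.} For $t=L,L-1,\dots,1$ in turn, set
\[
B_t=\big(Q_k,Y^{t-1},\hat Y(t+1),\dots,\hat Y(L)\big),\qquad
u_t(m)=\imath\big(Y(t)\mid[Y(t)]_m,B_t\big).
\]
Let $\mu_t$ be the least $m\in\{a,\dots,J+a\}$ with $u_t(m)\le2(m-a)$, or $J+a$ if there is none. Put $\hat Y(t)=(\mu_t,[Y(t)]_{\mu_t})$. This is a function of $(Y(t),B_t,\Sf)$, so $\hat Y$ is a function of $(Y,Q_k,\Sf)$.

The function $u_t(m)=\imath(Y(t)|B_t)-\imath([Y(t)]_m|B_t)$ is nonnegative and nondecreasing in $m$. Also $u_t(J+a)\le\imath(Y(t)|B_t)\lesssim2J$ by~\eqref{eq:pimono} and~\eqref{eq:up2}. Hence
\begin{align}\label{eq:cross}
2(\mu_t-a)-2\ \le\ u_t(\mu_t)\ \lesssim\ 2(\mu_t-a).
\end{align}

Since $\mu_t$ takes $O(\log P)$ values, (R2) gives $\imath(\mu_t|V)\lesssim0$ for any $V$. Apply the chain rule on each event $\{\mu_t=m\}$. For any $C$ this gives
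\begin{align}\label{eq:cheap}
\imath(\hat Y(t)|C)\lesssim\imath([Y(t)]_m|C)\big|_{m=\mu_t},\qquad
\imath(Y(t)|\hat Y(t),B_t)\gtrsim u_t(\mu_t).
\end{align}

\emph{Proof of~\eqref{eq:thina}.} Let $\Phi_t=H\big(Y^t,\hat Y(t+1),\dots,\hat Y(L)\mid Q_k\big)$. Then
\[
\Phi_t-\Phi_{t-1}=H(Y(t)|B_t)-H(\hat Y(t)|B_t)=H(Y(t)|\hat Y(t),B_t).
\]
By~\eqref{eq:cross} and~\eqref{eq:cheap},
\[
H(Y|\hat Y,Q_k)=\Phi_L-\Phi_0\ge\sum_t2\,\E(\mu_t-a)-o(f).
\]
On the other hand, $Y(t)$ takes at most $4^{\mu_t}$ values given $\hat Y(t)$, so $H(Y|\hat Y,Z_k)\le\sum_t2\,\E\mu_t$. Subtracting, $I(W_{d_k};Y|\hat Y,Z_k)\le2aL+o(f)$. Now~\eqref{eq:fano} gives~\eqref{eq:thina}.

\emph{Proof of~\eqref{eq:thinb}.} Write $C=C_t(A)$, $C'=C'_t(A,k)$ and $\Omega=(Y^{t-1},\hat Y,Y_A,Q_A,Q_k)$. The left side of~\eqref{eq:thinb} is at most
\[
\sum_t\E\big[\imath(\hat Y(t)|C)+\imath(Y(t)|\Omega)\big].
\]
The variable $\Omega$ determines $B_t$ and $C'$. On $\{\mu_t=m\}$ it also determines $[Y(t)]_m$. So (R1) and~\eqref{eq:cross} give
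\[
\imath(Y(t)|\Omega)\lesssim\min\big\{2(m-a),\ \imath(Y(t)|[Y(t)]_m,C')\big\}\big|_{m=\mu_t}.
\]
Combine this with the first part of~\eqref{eq:cheap}, apply Lemma~\ref{lem:slot} at $m=\mu_t$, and sum over $t$.
\end{proof}

\subsection{Two bounds for each user}

Now let the placement be uncoded and the requests distinct. Let $W_{n,\psi}$ be the bits of $W_n$ that are cached by exactly the users in $\psi\subseteq[K]$. Put
\[
\Delta(A,k)=E(A)+D(A)-E(A\cup\{k\}).
\]
In the two sums below, $\psi$ ranges over the sets disjoint from $A\cup\{k\}$. The corresponding subfiles of $W_{d_k}$ are exactly those not contained in $(Z_k,Q_A)$.

\subsubsection{The full output}
By~\eqref{eq:up2}, $H(Y_k|Y_A,Q_A)\le D(A)+2aL+o(f)$. Therefore
\[
I(Q_k;Y_A,Y_k|Q_A)=E(A)+H(Y_k|Y_A,Q_A)-E(A\cup\{k\})\le\Delta(A,k)+\alpha Tf+o(f).
\]
The left side is at least $I(W_{d_k};Y_k|Z_k,Q_A)$. By~\eqref{eq:fano},
\begin{align}\label{eq:b1}
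\Delta(A,k)\ge\sum_\psi|W_{d_k,\psi}|-\alpha Tf-o(f).
\end{align}

\subsubsection{The thinned output}
Since $\hat Y_k$ is a function of $(Y_k,Q_k,\Sf)$,
\begin{align*}
I(Q_k;Y_A,\hat Y_k|Q_A)
&=E(A)+H(\hat Y_k|Y_A,Q_A)-E(A\cup\{k\})+H(Y_k|\hat Y_k,Y_A,Q_A,Q_k)\\
&\le\Delta(A,k)+\xi(A,k)+o(f)
\end{align*}
by~\eqref{eq:thinb}. Fix any total order $\prec$ on the subsets of $[K]$, and put
\[
p_{k,\psi}=H\big(W_{d_k,\psi}\mid\hat Y_k,Z_k,(W_{d_k,\psi'})_{\psi'\prec\psi}\big).
\]
These numbers do not depend on $A$. They lie in $[0,|W_{d_k,\psi}|]$ and vanish when $k\in\psi$. By~\eqref{eq:thina}, their total over all subsets is at most $\alpha Tf+o(f)$.

The chain rule gives $H(W_{d_k}|\hat Y_k,Z_k,Q_A)\le\sum_\psi p_{k,\psi}$. Also $I(Q_k;Y_A,\hat Y_k|Q_A)\ge I(W_{d_k};\hat Y_k|Z_k,Q_A)$. Hence
\begin{align}\label{eq:b2}
\Delta(A,k)+\xi(A,k)\ge\sum_\psi\big(|W_{d_k,\psi}|-p_{k,\psi}\big)-o(f).
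\end{align}

\subsection{Summing along a random order}

Choose the distinct requests and an ordering of the users uniformly and independently. Let $E_i$ and $D_i$ be the means of $E(A)/f$ and $D(A)/f$ when $A$ consists of the first $i$ users. Let $\Delta_i$ and $\xi_i$ be the means of $\Delta(A,k)/f$ and $\xi(A,k)/f$ when $k$ is the $i$-th user and $A$ consists of its predecessors. We suppress $o(1)$ terms from here on. We have
\[
E_0=0,\qquad D_0\le(1-\alpha)T,\qquad\Delta_i=E_{i-1}+D_{i-1}-E_i .
\]

For any nonempty set $A$ of users, the chain rule gives
\[
\sum_{k\in A}H\big(Y_k(t)\mid C'_t(A\setminus\{k\},k)\big)\le H\big(Y_A(t)\mid Q_A,Y_A^{t-1}\big).
\]
The right side sums over $t$ to $E(A)$. Moreover $\pi_t(C_t(A))\lesssim\pi_t(C'_t(A\setminus\{k\},k))$ by~\eqref{eq:pimono}. Averaging, we obtain
\begin{align}\label{eq:han}
D_i+\xi_i\le E_i/i .
\end{align}
In particular $\xi_i\le E_i$, because $D_i\ge0$. For any $I\in[K]$, telescoping and~\eqref{eq:han} give
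\[
\sum_{i=1}^I\frac{\Delta_i}i
=D_0+\sum_{i=1}^{I-1}\frac{D_i-E_i/i}{i+1}-\frac{E_I}I
\le(1-\alpha)T-\sum_{i=1}^{I-1}\frac{\xi_i}{i+1}-\frac{\xi_I}I .
\]
Using $\frac1i=\frac1{i+1}+\frac1{i(i+1)}$, we rearrange this as
\begin{align}\label{eq:chain}
(1-\alpha)T\ge\sum_{i=1}^{I-1}\left(\frac{\Delta_i+\xi_i}{i+1}+\frac{\Delta_i}{i(i+1)}\right)+\frac{\Delta_I+\xi_I}I .
\end{align}
The terms on the right are exactly those bounded in~\eqref{eq:b1} and~\eqref{eq:b2}.

Let $w_\eta$ be the fraction of the library that is stored in exactly $\eta$ caches. Then $\sum_\eta w_\eta=1$ and $\sum_\eta\eta w_\eta\le\Gamma$. Let
\[
\rho_i(\eta)=\binom{K-i}{\eta}\Big/\binom K\eta=\binom{K-\eta}{i}\Big/\binom Ki
\]
be the probability that a given set of $\eta$ users avoids the first $i$ users.

The mean of $\sum_{|\psi|=\eta,\,k\notin\psi}|W_{d_k,\psi}|/f$ is $w_\eta\rho_1(\eta)$. So the mean of $\sum_{|\psi|=\eta}p_{k,\psi}/f$ can be written as $\theta_\eta w_\eta\rho_1(\eta)$ with $\theta_\eta\in[0,1]$, and we take $\theta_K=0$. Given that the $i$-th user is $k$, a set $\psi\not\ni k$ of size $\eta$ avoids its predecessors with probability $\rho_i(\eta)/\rho_1(\eta)$. Thus~\eqref{eq:b1}, \eqref{eq:b2} and~\eqref{eq:thina} average to
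\begin{align}
\Delta_i&\ge\sum_\eta w_\eta\rho_i(\eta)-\alpha T,\label{eq:a1}\\
\Delta_i+\xi_i&\ge\sum_\eta w_\eta(1-\theta_\eta)\rho_i(\eta),\label{eq:a2}\\
\alpha T&\ge\sum_\eta w_\eta\theta_\eta\rho_1(\eta).\label{eq:a3}
\end{align}

\subsection{Optimizing over the placement}

Take $I=K-r+1$, and let $\sigma=\sum_{i<I}\frac1{i(i+1)}$, so that $\sigma<1\le c_r$. Substitute~\eqref{eq:a1} and~\eqref{eq:a2} into~\eqref{eq:chain}. Then add $c_r-\sigma$ times~\eqref{eq:a3}, and add $\Gamma/r\ge\sum_\eta w_\eta\eta/r$. The result is
\begin{align}\label{eq:lp}
(1-\alpha+\alpha c_r)T+\frac\Gamma r\ \ge\ \sum_\eta w_\eta\big[(1-\theta_\eta)F_0(\eta)+\theta_\eta F_1(\eta)\big],
\end{align}
where
\begin{align*}
F_0(\eta)&=\frac\eta r+\sum_{i=1}^I\frac{\rho_i(\eta)}i,&
F_1(\eta)&=\frac\eta r+c_r\rho_1(\eta)-\sum_{i=1}^{I-1}\frac{\rho_1(\eta)-\rho_i(\eta)}{i(i+1)} .
\end{align*}
It remains to show that $F_0\ge c_r$ and $F_1\ge c_r$.

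\subsubsection{The function $F_0$}
For $\eta<K$ we have $\rho_i(\eta)-\rho_i(\eta+1)=i\rho_i(\eta)/(K-\eta)$ and $\sum_{i=1}^K\rho_i(\eta)=(K-\eta)/(\eta+1)$. Descending from $\eta=K$, these identities give
\[
\sum_{i=1}^K\frac{\rho_i(\eta)}i=H_K-H_\eta .
\]
If $\eta\ge r-1$, the terms with $i>I$ vanish. Therefore $F_0(r-1)=F_0(r)=c_r$. Each $\binom{K-\eta}{i}$ is convex in $\eta\in\{0,\dots,K\}$, so $F_0$ is convex. It follows that $F_0\ge c_r$.

\subsubsection{The function $F_1$}
We have $\rho_1(\eta)=1-\eta/K$. The union bound gives $\rho_1(\eta)-\rho_i(\eta)\le(i-1)\eta/K$. Also $\sum_{i<I}\frac{i-1}{i(i+1)}=H_I-2+1/I$. Hence
\[
F_1(\eta)\ge c_r+\frac\eta K\left(\frac Kr-c_r-H_I+2-\frac1I\right)\ge c_r,
\]
where the last step is~\eqref{eq:cond}.

So the right side of~\eqref{eq:lp} is at least $c_r$. Letting $P\to\infty$ proves the converse of Theorem~\ref{thm:mixed}.

\section{Converse for current CSIT only\label{sec:current}}

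We first reduce the channel to a shared link over which each user decodes only part of its file. We then bound that problem by shifting the requests along a list of files.

\subsection{Reduction to a shared link}

Add to $\Sf$ an independent i.i.d.\ sequence $\gv_0(t)\sim\mathcal{CN}(0,I)$, and define the virtual output
\[
X(t)=[P^{-\alpha/2}\gv_0(t)^T\xv(t)]_0 .
\]
Given $[\xv(t)]_j$ with $j\ge a$, it takes $O\big((1+\|\gv_0(t)\|)^24^{j-a}\big)$ values. So $\imath(X(t)|C)\lesssim\pi_t(C)$. If $C$ is blind to $\gv_0(t)$, then~\eqref{eq:low} with a zero estimate gives the reverse inequality.

Let $U$ be any function of the library. There is no feedback of the errors, so
\[
C=\big(U,Y_k^{t-1},X(t+1),\dots,X(L)\big)
\]
is blind to both $\gv_k(t)$ and $\gv_0(t)$. By Lemma~\ref{lem:proj}, $H(Y_k(t)|C)-H(X(t)|C)$ lies in $[0,2a]$, up to $O(\log\log P)$. These differences sum over $t$ to $H(Y_k|U)-H(X|U)$. Hence
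\[
H(X|U)-o(f)\le H(Y_k|U)\le H(X|U)+\alpha Tf+o(f).
\]
Use the upper bound with $U=Z_k$ and the lower bound with $U=Q_k$. This gives
\[
I(W_{d_k};X|Z_k)\ge I(W_{d_k};Y_k|Z_k)-\alpha Tf-o(f).
\]
With~\eqref{eq:fano} and~\eqref{eq:pimono}, we conclude that for every request vector and every $k$,
\begin{align}\label{eq:link}
H(X)\le(1-\alpha)Tf+o(f),\qquad H(W_{d_k}|X,Z_k)\le\alpha Tf+o(f).
\end{align}
When several request vectors are considered together, we give them independent channel states and condition on all of these states. This preserves~\eqref{eq:link}.

\subsection{Shifting the requests}

\begin{lemma}\label{lem:slide}
Let the placement be file-wise. Suppose that for every request vector there is a variable $X$ with $H(X)\le Rf$ and $H(W_{d_k}|X,Z_k)\le pf$ for all $k$. Then for every $r\in[K]$,
\[
R\ge A_r(1-p)-B_r\Gamma .
\]
\end{lemma}
\begin{proof}
List $K$ distinct files as $V_1,\dots,V_K$. Let $V_0$ collect all other files, and write $V_{<m}=(V_0,\dots,V_{m-1})$. For $s\in[r]$, let $X_s$ belong to a request vector in which each user $k\le K-s+1$ asks for $V_{k+s-1}$. Put
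\[
v_{k,s}=H(Z_k\mid X_1,\dots,X_s,V_{<k+s}).
\]
For $s\geq1$ and $m=k+s-1\le K$,
\begin{align*}
v_{k,s-1}&\ge H(Z_k\mid X_1,\dots,X_s,V_{<m})\\
&=v_{k,s}+I(Z_k;V_m\mid X_1,\dots,X_s,V_{<m})\\
&\ge v_{k,s}+H(V_m\mid X_1,\dots,X_s,V_{<m})-pf .
\end{align*}
For fixed $s$, the entropies in the last line sum over $k\le K-s+1$ to
\[
H(V_s,\dots,V_K\mid X_1,\dots,X_s,V_{<s})\ge(K-s+1)f-sRf .
\]
Summing also over $s$ and telescoping,
\[
\sum_{k=1}^KH(Z_k|V_{<k})\ge f\sum_{s=1}^r\big[(K-s+1)(1-p)-sR\big].
\]

Now average over all lists. The placement is file-wise, so $H(Z_k|V_{<k})$ is the total entropy of the parts of $Z_k$ that come from $V_k,\dots,V_K$. Its mean is at most $(K-k+1)\gamma f$. The left side therefore averages to at most $\Gamma(K+1)f/2$. Dividing by $fr(r+1)/2$ proves the lemma.
\end{proof}

By~\eqref{eq:link}, the lemma applies with $R=(1-\alpha)T+o(1)$ and $p=\alpha T+o(1)$. It gives $(1-\alpha+\alpha A_r)T\ge A_r-B_r\Gamma$ for every $r$. Section~\ref{sec:scheme} achieves equality for one $r$, which proves Theorem~\ref{thm:current}.

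\section{Conclusions}

In the cases solved here, the tradeoff between memory and feedback follows one rule. Let $T_0(\gamma)$ be the linear interpolation of the points $(\eta/K,\lambda_\eta)$, which is the delivery time without current CSIT. Then the optimal time satisfies
\[
(1-\alpha)T=(1-\alpha T)\;T_0\!\left(\frac{\gamma}{1-\alpha T}\right).
\]
Current CSIT thus removes a fraction $\alpha T$ of every file from the caching problem, which makes the caches effectively larger. No delivery scheme extracts any further gain.

Two questions remain. One is whether~\eqref{eq:cond} can be dropped; it is used only to bound $F_1$. The other is the value of more general placements. For coding across files, that question already contains the open factor-of-two problem of the shared link~\cite{YMA19}.

\section{Appendix}

\subsection{Proof of~\eqref{eq:fano}\label{app:disc}}

In this subsection only, $\xv(t)$ denotes the original input. Call $t$ exceptional if $\|\xv(t)\|>2^{J-1}$. By Markov's inequality this has probability $\epsilon\le1/\log_2P$. Let $\Theta(t)$ record whether $t$ is exceptional and, if it is, the value of $[\xv(t)]_0$. Given that $t$ is exceptional, $\xv(t)$ has power at most $P/\epsilon$. So
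\[
H(\Theta(t))\le1+O\big(\epsilon\log(2+P/\epsilon)\big)=O(1).
\]

From $(Y_k(t),\Theta(t),\Sf)$ one can compute $y_k(t)$ up to an error of conditional second moment $O(1+\|\hv_k(t)\|^2)$. Given the library and $\Sf$, only the noise in $y_k$ is random. The Gaussian maximum-entropy bound then gives $I(W_{d_k};y_k|Y_k,\Theta,Z_k)=O(L)$. By Fano's inequality,
\[
H(W_{d_k}|Y_k,Z_k)\le H(\Theta)+O(L)+H(W_{d_k}|y_k,Z_k)=o(f).
\]

\subsection{Proof of Lemma~\ref{lem:proj}\label{app:proj}}

Write $\hv=\hv_k(t)$ and $\gv=\gv_k(t)$. Given $[\xv]_j$ and $\Sf$, the number $\hv^T\xv$ lies in a disc of radius $\sqrt{2K}\,\|\hv\|2^j$. So $[Y]_m$ takes $O\big((1+\|\hv\|)^24^{(j-m)^+}\big)$ values. Since $\E\log(1+\|\hv\|)=O(1)$, (R2) gives~\eqref{eq:up1}. Taking $m=0$ and the minimizing $j$ in~\eqref{eq:pi} gives~\eqref{eq:up2}.

For~\eqref{eq:low}, let $\Sf'$ be the part of $\Sf$ in the definition of blindness, and let $W$ denote the library. The law of $W$ given $(C,\Sf)$ depends only on $(C,\Sf')$. Draw an independent copy $W'$ from this law, and let $\xv'$ and $Y'$ be the input and output that it produces. Then
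\[
2^{-\imath(Y|C)}=\Pr\{Y'=Y\mid W,\Sf',\gv\}.
\]
The vector $\gv$ is independent of $(W,W',\Sf')$, and $\pi_t(C)$ is a function of $(W,\Sf')$.

The event $Y'=Y$ requires $|\hv^T(\xv'-\xv)|\le\sqrt2$. Over $\gv$, this has probability at most $2P^\alpha/\|\xv'-\xv\|^2$. If $\|\xv'-\xv\|>2^{j-1}$, that bound is at most $32\cdot4^{a-j}$. Also $\|\xv'-\xv\|\le2^J$ always. Put $q_j=\Pr\{\|\xv'-\xv\|\le2^j\mid W,\Sf'\}$. Splitting the distances into dyadic ranges gives
\[
\E\big[2^{-\imath(Y|C)}\mid W,\Sf'\big]\le32\sum_{j=a}^J4^{a-j}q_j .
\]

If $\|\xv'-\xv\|\le2^j$, then $[\xv']_j$ is one of the $9^K$ lattice points that differ from $[\xv]_j$ by at most one in each real coordinate. Summing over the values of $[\xv]_j$ gives $\E\big[q_j2^{\imath([\xv]_j|C)}\big]\le9^K$. Finally, $2^{\pi_t(C)}\le4^{j-a}2^{\imath([\xv]_j|C)}$ for every $j$ in the sum. Therefore
\[
\E\,2^{\pi_t(C)-\imath(Y|C)}\le32\cdot9^K(J+1),
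\]
and Jensen's inequality gives~\eqref{eq:low}.

\subsection{The range of condition~\eqref{eq:cond}\label{app:cond}}

The quantity $H_I-2+1/I$ is nondecreasing in $I$, and it vanishes for $I=1,2$. For $r=K$ and $r=K-1$, the condition therefore reads $1\ge1$ and $K/(K-1)\ge1+1/K$. Both hold, and this settles $K=2$.

For $K\ge3$, the bound $H_K\le\log K+0.578+1/(2K)$ shows that the right side of~\eqref{eq:cond} is at most
\[
2H_K-2+\frac1K\le2\log K-0.844+\frac2K<2\log K .
\]
So~\eqref{eq:cond} holds for $r\le K/(2\log K)$, which includes $r=1$.

For $K\le5$ the remaining pairs are $(K,r)=(4,2),(5,2),(5,3)$. There the condition reads $2\ge\frac74$, $\frac52\ge\frac{127}{60}$ and $\frac53\ge\frac{97}{60}$.

\end{document}
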